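\documentclass[pra,twocolumn,aps,amssymb,amsmath]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fauxthm}{Kohn-Sham representability}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rd}{\mathrm{d}}
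\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Coulomb correlations and non-existence of the Kohn-Sham potential\\ in Time-Dependent Density Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-Dependent Density Functional Theory (TDDFT) assumes that the density of interacting electrons can be reproduced by finitely many Kohn-Sham orbitals moving in a local potential. This was recently proved on the torus, for short times and regular positive densities. We show that it is false in the whole space. For every atom or molecule with at least two electrons, initially in a bound state, and for a generic smooth and rapidly decaying perturbation, there is no time interval on which a Kohn-Sham potential exists in $L^{3/2}+L^\infty$, even if polynomial growth at infinity is allowed. The number of orbitals and their initial values are arbitrary. For the hydrogen molecule, a generic laser pulse in the dipole approximation already defeats the usual Kohn-Sham scheme. The reason is that the rank of the one-body density matrix is visible in interference fringes in the tail of the density. We then prove what remains true: every density can be reproduced to arbitrary accuracy, for arbitrarily long times, with a smooth local potential.
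\end{abstract}

\maketitle

Nearly all computations in Time-Dependent Density Functional Theory (TDDFT) replace the electrons of a molecule by a Kohn-Sham system~\cite{KohSha-65,RunGro-84}, that is, by a few orbitals which evolve independently in a local potential. The method is regarded as exact in principle on the strength of two statements. The first says that the density determines the potential~\cite{RunGro-84}. The second says that some potential makes the orbitals reproduce the interacting density. Without the second one, there is no exact exchange-correlation potential to approximate.

The classical argument for existence is due to van Leeuwen~\cite{vanLeeuwen-99} and computes the potential as a power series in time. Fournais, Lampart, Lewin and S{\o}rensen~\cite{FLLS-16} showed that the Coulomb interaction is in general incompatible with expansions of high order, and they called for a different approach. Formulations as a nonlinear equation or as a fixed point problem were proposed in~\cite{MaiTodWooBur-10,RugLee-11,RugPenLee-15}. On a lattice, both local existence and its breakdown are understood~\cite{Baer-08,LiUll-08,FarTok-12}.

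In the continuum, Lauritsen, Lewin and Oldenburg have recently proved short-time existence and uniqueness on the torus, with the Coulomb interaction, for densities that are analytic~\cite{LLO-letter,LLO-torus} or of Sobolev regularity~\cite{LLO-Sobolev} in space. Their densities must be bounded away from zero, which is impossible for a molecule in $\R^3$, and the whole space is left open in~\cite{LLO-letter}.

Our aim is to show that in $\R^3$ the existence statement is false, and that failure is the rule. We start any atom or molecule with at least two electrons in a bound state, and we switch on a generic smooth and rapidly decaying potential. Then \emph{no finite family of orbitals reproduces the resulting density, on any time interval}, in a potential of at most polynomial growth. The orbitals may start from any initial values, and the potential may be singular, complex or orbital-dependent.

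The obstructions known to us are of a different nature. Lampart~\cite{Lampart-21} used Baire's theorem to show that most curves in certain function spaces are not attained by the Schr\"odinger dynamics. In contrast, our densities are true Coulomb densities. In the static theory, there are counterexamples based on degenerate ground states~\cite{Levy-82,Lieb-83}, and a particular three-electron molecule without a Kohn-Sham ground state representation has been constructed in~\cite{OpenAI-26}. There the Kohn-Sham state has to minimize the energy, whereas we put no condition on it. Numerically, the time-dependent potential is known to develop pronounced steps~\cite{EllFukRubMai-12}.

Our argument imitates the way coherence is measured in cold gases, by letting outgoing matter waves interfere~\cite{BloHanEss-00,ZhaDua-09}. Weak pulses eject an electron from several points of the molecule, with different high speeds. The wave packets meet far away, where they dominate the density. They are entangled with the ion, and the fringes display a large block of the one-body density matrix. The Coulomb repulsion makes the rank of this block as high as we like. Kohn-Sham orbitals with the same density would have to be just as fast, hence almost free, and $r$ free waves only produce fringes of rank at most $r$.

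After fixing the setting in Section~\ref{sec:setting}, we prove the statement on free waves in Section~\ref{sec:free} and the main result, Theorem~\ref{thm:main}, in Section~\ref{sec:main}. In Section~\ref{sec:laser} we show that a homogeneous laser field suffices for the hydrogen molecule. Section~\ref{sec:approx} contains the positive counterpart: up to an arbitrarily small error, every density is a Kohn-Sham density, for as long as we wish.

\section{The setting}\label{sec:setting}

We consider $N\geq2$ electrons in $\R^3$, in units where $2m=\hbar=4\pi\eps_0=1$. The Hamiltonian is
\begin{multline*}
H_V(t)=\sum_{\ell=1}^N\big(-\Delta_{\bx_\ell}+V_0(\bx_\ell)+V(t,\bx_\ell)\big)\\
+\sum_{1\leq\ell<\ell'\leq N}\frac1{|\bx_\ell-\bx_{\ell'}|},
\end{multline*}
where $V_0$ is real and satisfies $V_0^2\leq C(1-\Delta)$. By Hardy's inequality this covers point nuclei,
\begin{equation}
V_0(\bx)=-\sum_{m=1}^M\frac{Z_m}{|\bx-\br_m|},\qquad Z_m>0,
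\label{eq:nuclei}
\end{equation}
as well as extended ones. The operator $H_0$ obtained for $V=0$ has the Sobolev space $H^2$ as its domain and $H^1$ as its form domain.

The initial state is a \emph{bound state}, by which we mean a normalized antisymmetric function with
$$H_0\Psi_0=E_0\Psi_0,\qquad e^{\kappa|\bX|}\Psi_0\in L^2$$
for some $\kappa>0$, where $\bX=(\bx_1,\dots,\bx_N)$. The ground states of all neutral or positively charged atoms and molecules are of this kind~\cite{Zhislin-60,ReeSim4}. The external potential is taken in the Fr\'echet space
\begin{equation*}
\boxed{\cV=\big\{V\in\mathcal S(\R\times\R^3,\R)\,:\,V=0\text{ for }t\leq0\big\},}
\end{equation*}
where $\mathcal S$ is the Schwartz class. A property is \emph{generic} if it holds on a countable intersection of dense open sets. Such an intersection is dense, by Baire's theorem. We call $\Psi_V$ the solution of
$$i\partial_t\Psi_V=H_V(t)\Psi_V,\qquad\Psi_V(0)=\Psi_0 .$$

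It is convenient to view a wavefunction as a function of the first position $\bx=\bx_1$ only. Its value $\Psi(\bx)$ is a vector in the Hilbert space $\cK$ of the remaining variables, including all the spins. We write $|\cdot|$ for the norm of $\cK$ or $\C^r$, and $\|\cdot\|$ for $L^2$ norms. The density is then
$$\rho_V(t,\bx)=N|\Psi_V(t,\bx)|^2,$$
and $N\langle\Psi(\by),\Psi(\bx)\rangle$ is the spin-summed one-body density matrix. By the Sobolev inequalities, $\bx\mapsto\Psi(\bx)$ is bounded and continuous if $\Psi\in H^2$, and
\begin{equation}
\|\Psi\|_{L^6(\R^3,\cK)}\leq C\|\Psi\|_{H^1}.
\label{eq:Sobolev}
\end{equation}

The statement under examination is the following.

\begin{fauxthm}
There are an open time interval $I\subset(0,\infty)$, an integer $r$, orbitals $u=(u_1,\dots,u_r)\in C(I,L^2(\R^3,\C^r))$ and a potential $U(t,\bx)$ in a reasonable class $\cU$, such that
\begin{equation}
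i\partial_tu=(-\Delta+U)u,\qquad |u|^2=\rho_V\qquad\text{on }I.
\label{eq:KS}
\end{equation}
\end{fauxthm}

Here $U$ is the total potential, which includes $V_0$ and $V$. Since we are going to disprove this statement, we interpret it very generously.
\begin{enumerate}
\item[(i)] The $u_a$ need not be orthogonal or normalized, and no initial condition is imposed. Occupation numbers can be absorbed in them, and spin components can be listed as separate orbitals. Thus Slater determinants, their finite linear combinations and their finite mixtures are all covered.
\item[(ii)] The value $U(t,\bx)$ may be any complex $r\times r$ matrix.
\item[(iii)] The equations~\eqref{eq:KS} are only required outside of some ball, in the sense of distributions.
\end{enumerate}
Finally, $\cU$ consists of all measurable $U$ such that, for some integer $n\geq1$,
\begin{equation}
\boxed{\begin{gathered}
|U|\leq|\bx|^n(U_1+U_2)\quad\text{for }|\bx|>n,\\
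\|U_1\|_{L^{1+1/n}(I,L^3)}+\|U_2\|_{L^{2+1/n}(I,L^{3/2})}\leq n,
\end{gathered}}
\label{eq:defU}
\end{equation}
with $U_1,U_2\geq0$. For bounded $I$, this class contains $L^\infty(I,L^{3/2}+L^\infty)$ and its products with all polynomials. In particular it contains moving Coulomb singularities, laser fields and harmonic traps. The product $Uu$ is locally integrable for large $|\bx|$, by~\eqref{eq:Sobolev}.

\section{Fast waves with the same density}\label{sec:free}

In this section we compare a $\cK$-valued free wave $F$ with a $\C^r$-valued wave $u$ which is almost free and has almost the same modulus. We use rescaled variables $(s,\by)$ and a parameter $h$ tending to zero along a sequence. The waves depend on $h$, and all limits refer to $h\to0$.

Let $d=r+1$ and $\omega_j=2^j$ for $j=1,\dots,2d$. The point of this choice is that the integers $\omega_a-\omega_b$ with $a\neq b$ are non-zero and all different. We introduce the energy shells
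$$\cA_j(\delta)=\big\{\bp\in\R^3\,:\,\big||\bp|^2-\omega_j\big|\leq\delta\big\}$$
and, for $2d$ vectors in a Hilbert space, the determinant
$$D(F_1,\dots,F_{2d})=\det\big(\langle F_a,F_{d+b}\rangle\big)_{1\leq a,b\leq d}.$$
It vanishes if the space has dimension $r$. Its modulus does not change when the vectors are multiplied by phases.

\begin{theorem}[The density bounds the rank]\label{thm:free}
Let $F=\sum_{j=1}^{2d}F_j$, where $F_j(s)=e^{ihs\Delta}F_j(0)$ is bounded in $L^2(\R^3,\cK)$ and has its Fourier transform supported in $h^{-1}\cA_j(1/16)$. Let $\Omega\subset\R^3$ be open. Assume that for every $L>0$ we have $u\in C([0,L],L^2(\R^3,\C^r))$ for small $h$, and that the following limits hold uniformly in $s\in[0,L]$, for every $\zeta\in C_c^\infty(\Omega)$:
\begin{enumerate}
\item[\rm(A1)] $F(s)\to0$ in $L^2(\R^3\setminus K_L)$, for some compact set $K_L\subset\Omega$;
\item[\rm(A2)] $\zeta\big(|u(s)|-|F(s)|\big)\to0$ in $L^2$;
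\item[\rm(A3)] $f_\zeta:=\zeta(i\partial_s+h\Delta)u$ belongs to $L^1([0,L],H^{-1})$, and $\int_0^se^{ih(s-s')\Delta}f_\zeta(s')\,\rd s'\to0$ in $L^2$.
\end{enumerate}
Then $D\big(F_1(s,\by),\dots,F_{2d}(s,\by)\big)\to0$ in measure on $[0,1]\times\R^3$.
\end{theorem}

We stress that nothing is assumed on the derivatives of $u$. Its momentum distribution has to be deduced from its density.

\begin{proof}
\emph{Step 1: replacing $u$ by a free wave.}
Let $K=K_1$ and $v(s)=e^{ihs\Delta}\big(1_Ku(0)\big)$. By (A1) and (A2) at $s=0$,
\begin{equation}
\|v(s)\|=\|F(s)\|+o(1),
\label{eq:mass}
\end{equation}
where neither norm depends on $s$. Fix $L$ and take $\zeta\in C_c^\infty(\Omega)$ equal to one near $K\cup K_L$. Then $\zeta u(0)-v(0)\to0$ in $L^2$, and $u(s)\to0$ in $L^2(\mathrm{supp}\,\nabla\zeta)$ uniformly on $[0,L]$. We apply Duhamel's formula to
$$(i\partial_s+h\Delta)(\zeta u)=f_\zeta-hu\Delta\zeta+2h\,\mathrm{div}(u\nabla\zeta).$$
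The first two terms contribute $o(1)$ in $L^2$. For the third we use the local smoothing estimate~\cite[Theorem~2.3]{KenPonVeg-93}. If $B$ is a ball and $g$ is supported in $[0,L]\times B$, then
$$\left\|h\int_0^se^{ih(s-s')\Delta}\nabla g(s')\,\rd s'\right\|_{L^2([0,L]\times B)}\leq C_B\|g\|_{L^2}.$$
It is stated there for $h=1$, with a constant independent of $L$, and the general case follows by rescaling time. We obtain $u-v\to0$ in $L^2([0,L]\times K_L)$, so that $|v|-|F|\to0$ in this space. By (A1) and~\eqref{eq:mass}, $v$ has no mass left outside of $K_L$ in the limit. Hence, for every $L$,
\begin{equation}
|v|^2-|F|^2\to0\quad\text{in }L^1([0,L]\times\R^3).
\label{eq:same_density}
\end{equation}

\emph{Step 2: time of flight.}
Let $\bP=-ih\nabla$ and $q\in C_c^\infty(\R^3)$. We have $e^{-ihs\Delta}q(\by/2s)e^{ihs\Delta}=q(\bP+\by/2s)$. Writing $q$ as a Fourier integral and using
$$e^{i\bz\cdot(\bP+\by/2s)}=e^{i\bz\cdot\bP}\,e^{i\bz\cdot\by/2s}\,e^{-ih|\bz|^2/4s},$$
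we see that $\big(q(\bP+\by/2s)-q(\bP)\big)1_K$ has operator norm at most $C/s$, where $C$ depends only on $q$ and $K$. Thus, for $w=v$ and for $w=F$,
$$\left|\int q\Big(\frac{\by}{2s}\Big)|w(s)|^2\rd\by-\big\langle w(0),q(\bP)w(0)\big\rangle\right|\leq\frac Cs+o(1).$$
We average over $s\in[L,2L]$, use~\eqref{eq:same_density}, and let first $h\to0$ and then $L\to\infty$. This gives
$$\big\langle v(0),q(\bP)v(0)\big\rangle-\big\langle F(0),q(\bP)F(0)\big\rangle\to0.$$
Choose $0\leq q\leq1$ equal to one on $\bigcup_j\cA_j(1/16)$ and supported in $\bigcup_j\cA_j(1/8)$. The second term is then $\|F(0)\|^2=\|v(0)\|^2+o(1)$. Therefore $v-\sum_jv_j\to0$ in $L^2$, uniformly in $s$, where $v_j=1_{\cA_j(1/8)}(\bP)v$.

\emph{Step 3: separating the fringes.}
Consider the functions of $(s,\by)$
$$g_{ab}=\langle v_a,v_b\rangle_{\C^r}-\langle F_a,F_b\rangle_{\cK},\qquad g=\sum_{a,b}g_{ab}.$$
They are bounded in $L^\infty(\R,L^1(\R^3))$, and $g\to0$ in $L^1([0,1]\times\R^3)$ by the first two steps. Since $e^{ihs\Delta}=e^{-is|\bP|^2/h}$, the function $g_{ab}$ contains only oscillations $e^{is\lambda/h}$ with $|\lambda-\omega_a+\omega_b|\leq1/4$.

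Fix $a\neq b$. Take a Schwartz function $\eta$ such that $\int\eta(\sigma)e^{i\lambda\sigma}\rd\sigma$ equals $1$ for $|\lambda-\omega_a+\omega_b|\leq1/3$ and $0$ for $|\lambda-\omega_a+\omega_b|\geq1/2$. By our choice of the $\omega_j$,
$$g_{ab}(s,\by)=\int_\R\eta(\sigma)\,g(s+h\sigma,\by)\,\rd\sigma.$$
Hence, with norms in $L^1([0,1]\times\R^3)$,
$$\|g_{ab}\|_{L^1}\leq\int_\R|\eta(\sigma)|\big(\|g\|_{L^1}+Ch|\sigma|\big)\rd\sigma\to0.$$
Now $D(v_1,\dots,v_{2d})=0$, because the $v_j$ take values in $\C^r$. It follows that
$$|D(F_1,\dots,F_{2d})|\leq C\max_{a\neq b}|g_{ab}|\Big(\sum_j|v_j|^2+|F_j|^2\Big)^{d-1}.$$
By H\"older's inequality, the $d$th root of the right side tends to zero in $L^1([0,1]\times\R^3)$.
\end{proof}

\section{Generic non-existence}\label{sec:main}

We can now state the main result.

\begin{theorem}[No Kohn-Sham potential for Coulomb systems]\label{thm:main}
Let $N\geq2$ and let $\Psi_0$ be a bound state of $H_0$. For generic $V\in\cV$, the equations~\eqref{eq:KS} have no solution $(u,U)$ with $U\in\cU$, for any non-empty open interval $I\subset(0,\infty)$ and any number $r$ of orbitals.
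\end{theorem}

In particular there are such potentials in every neighborhood of $V=0$. The nuclear singularities play no role, since $V_0$ may be smooth. The proof does not use the decay of $V$ either. It applies without change to the potentials with bounded derivatives considered in~\cite{FLLS-16}, provided that they vanish for $t\leq0$.

\subsection{Three properties of the Coulomb dynamics}

Fix $V\in\cV$. We call $S(t,t')$ the unitary propagator of $H_V$, acting on functions without any permutation symmetry. It preserves $H^2$~\cite{Kato-53}. The Dyson series shows that, on bounded time intervals, $S(t,t')$ is bounded on $H^1$ and depends continuously on $V$ as an operator on this space.

The first property says that a smooth potential produces only a very thin tail. Its proof is given in Appendix~\ref{app:decay}.

\begin{lemma}[Decay]\label{lem:decay}
We have $\Psi_V\in C^\infty(\R,H^2)$. For every $n$, the function $(1+|\bX|^2)^{n/2}\Psi_V(t)$ is bounded in $H^1$ on bounded time intervals.
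\end{lemma}

The second property is the only place where the repulsion is needed. For eigenfunctions, the infinite rank of the one-body density matrix was proved by Friesecke~\cite{Friesecke-03}, see also~\cite{Lewin-04}. We need a time-dependent version.

\begin{lemma}[Unbounded rank]\label{lem:rank}
For every non-empty open interval $I$ and every $d$, there are $t_*\in I$ and $\bz_1,\dots,\bz_d\in\R^3$ such that the vectors $\Psi_V(t_*,\bz_j)\in\cK$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise the tensor $\Psi_V(t)\in L^2(\R^3)\otimes\cK$ has rank less than $d$ for all $t\in I$. Then $H_V\Psi_V=i\partial_t\Psi_V$ has rank less than $2d$, being a limit of difference quotients. Fix $t\in I$. The factors in the Schmidt decomposition of $\Psi_V(t)$ are in $H^2$. Hence the terms of $H_V$ which involve only $\bx$, or only $\bY=(\bx_2,\dots,\bx_N)$, map $\Psi_V(t)$ to a tensor of finite rank. The same must then be true for the remaining term
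$$w_\bY(\bx)=\sum_{\ell=2}^N\frac1{|\bx-\bx_\ell|}.$$
Let $\psi_\bY(\bx)$ be a non-zero spin component of $\Psi_V(t,\bx,\bY)$. We have found a finite-dimensional space $\cL\subset L^2(\R^3)$ which contains both $\psi_\bY$ and $w_\bY\psi_\bY$, for almost every $\bY$.

Consider the complex-valued functions which are real-analytic on $\R^3$ outside of some finite set. Such a function is either zero or almost everywhere non-zero. Their quotients therefore form a field $\mathbb F$, which contains all the $w_\bY$. The measurable functions, modulo null sets, are a vector space over $\mathbb F$.

Choose a basis of the $\mathbb F$-span of $\cL$. One of the finitely many coordinates in this basis, call it $c$, satisfies $c(\psi_\bY)\neq0$ on a set of $\bY$'s of positive measure. After multiplying $c$ by a common denominator, all the functions in $c(\cL)$ are analytic outside of one finite set $\Sigma$. By $\mathbb F$-linearity,
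$$w_\bY\,c(\psi_\bY)=c(w_\bY\psi_\bY)\in c(\cL).$$
Take such a $\bY$ with distinct components, all outside of $\Sigma$. Near $\bx_2$, this identity reads $a(\bx)=|\bx-\bx_2|\,b(\bx)$, where $a=c(\psi_\bY)$ and $b$ are analytic. On a line through $\bx_2$ with arc length $\sigma$, analytic continuation from either side gives $a=\sigma b=-\sigma b$. So $a$ vanishes near $\bx_2$, hence everywhere, which is a contradiction.
\end{proof}

The last property says that a fast electron leaves on a straight line, while the others are frozen.

\begin{lemma}[A fast electron]\label{lem:fast}
Let $\|\Gamma\|_{H^2}\leq1$, $|\bp|\geq1$, $0\leq\sigma\leq1$, $1\leq\ell\leq N$, and
$$\Gamma_\sigma(\bX)=e^{i(\bp\cdot\bx_\ell-|\bp|^2\sigma)}\,\Gamma(\bx_1,\dots,\bx_\ell-2\sigma\bp,\dots,\bx_N).$$
Then $\Theta=S(t'+\sigma,t')\Gamma_0-\Gamma_\sigma$ satisfies
$$\|\Theta\|\leq C\sigma,\qquad\|\Theta\|_{H^1}\leq C(1+\sigma|\bp|),$$
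with $C$ independent of $\Gamma$, $\bp$, $\sigma$ and $t'$.
\end{lemma}

\begin{proof}
A computation gives $(i\partial_\sigma+\Delta_\bX)\Gamma_\sigma=(\Delta_\bX\Gamma)_\sigma$. The potential terms of $H_V\Gamma_\sigma$ are bounded in $L^2$ by $C\|\Gamma\|_{H^1}$, because $|\Gamma_\sigma|$ is a translate of $|\Gamma|$. Duhamel's formula yields the first bound.

Next, we have $\|(H_V-|\bp|^2)\Gamma_\sigma\|\leq C|\bp|$. The function $(H_V(t)-|\bp|^2)S(t,t')\Gamma_0$ solves Schr\"odinger's equation with the bounded source $i(\partial_tH_V)S(t,t')\Gamma_0$, so it obeys the same bound. Therefore
$$\|\Theta\|_{H^2}\leq C\big(|\bp|^2\|\Theta\|+|\bp|\big)\leq C|\bp|(1+\sigma|\bp|),$$
and we conclude using $\|\Theta\|_{H^1}^2\leq C\|\Theta\|\,\|\Theta\|_{H^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix integers $r,n\geq1$ and an open interval $I\subset(0,\infty)$ with rational endpoints and length at most one. Let $\cR\subset\cV$ be the set of potentials for which~\eqref{eq:KS} can be solved in $I\times\{|\bx|>n\}$ with $r$ orbitals and with $U$ satisfying~\eqref{eq:defU}. Every $V$ with a representable density belongs to one of these countably many sets. It is thus enough to show that $\cR$ is nowhere dense. Assume on the contrary that it is dense in a non-empty open set $\cO$, and fix $V\in\cO$.

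\medskip
\emph{Step 1: the pulses.}
Let $d=r+1$. Take $t_*$ and $\bz_1,\dots,\bz_d$ from Lemma~\ref{lem:rank}, and set $\bz_{d+j}=\bz_j$. For an integer $k\to\infty$ and a unit vector $\be$, let
$$R=k^\alpha,\qquad\alpha=\frac1{8(n+1)^2},\qquad\bx_*=R\,\be.$$
For $j=1,\dots,2d$ we define momenta $\bp_j$ and times $t_j$ by
$$\bp_j=k\sqrt{\omega_j}\,\frac{\bx_*-\bz_j}{|\bx_*-\bz_j|},\qquad\bz_j+2(t_*-t_j)\bp_j=\bx_*.$$
A particle leaving $\bz_j$ at time $t_j$ with momentum $\bp_j$ thus reaches $\bx_*$ at time $t_*$. The flight time $t_*-t_j>0$ is of order $R/k$.

Choose real functions $\chi\in C_c^\infty(\R^3)$ with $\chi(0)=1$ and $\theta\in C_c^\infty(\R)$ with $\int\theta=1$. Let $\theta_j(t)=k^2\theta(k^2(t-t_j))$ and
$$W(t,\bx)=2\sum_{j=1}^{2d}\theta_j(t)\,\chi(\bx-\bz_j)\cos\big(\bp_j\cdot\bx-|\bp_j|^2t\big).$$
For large $k$, $W$ is supported in $0<t<t_*$. Each of its Schwartz seminorms is bounded by a power of $k$, and a neighborhood of $V$ involves only finitely many seminorms. We can therefore fix $\nu\geq3$ such that $V+\eps W\in\cO$ for $\eps=k^{-\nu}$ and all large $k$.

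Since $\cR$ is dense in $\cO$, there is $V_k\in\cR$ such that $\Psi_{V_k}-\Psi_{V+\eps W}$ has $H^1$ norm at most $\eps/k$ on $I$. The norm of $W(t,\bx_\ell)$ as an operator on $H^1$ has time integral $O(k)$, and $\eps^2k^2\leq\eps/k$. The Dyson series in $\eps W$ then gives
\begin{equation}
\eps^{-1}\Psi_{V_k}=\eps^{-1}\Psi_V+\Phi+O(1/k)\quad\text{in }H^1,
\label{eq:expansion}
\end{equation}
uniformly on $I$, where for $t\geq t_*$
\begin{multline}
\Phi(t)=-i\sum_{j,\ell,\pm}\int\theta_j(t')\,e^{\mp i|\bp_j|^2t'}\\
\times S(t,t')\,e^{\pm i\bp_j\cdot\bx_\ell}\chi(\bx_\ell-\bz_j)\Psi_V(t')\,\rd t'.
\label{eq:Phi}
\end{multline}

\emph{Step 2: the wavefunction near $\bx_*$.}
For any fixed $L,L'>0$, we look at the window
$$t=t_*+s/k,\quad\bx=\bx_*+\by,\qquad0\leq s\leq L,\quad|\by|\leq L'.$$
There, $\eps^{-1}\Psi_V$ tends to zero in $L^6_\by$ by Lemma~\ref{lem:decay} and~\eqref{eq:Sobolev}, because $\eps^{-1}$ is a fixed power of $R$.

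We apply Lemma~\ref{lem:fast} to each term of~\eqref{eq:Phi}, with $\sigma=t-t'=O(R/k)$. The error is $O(R/k)$ in $L^2$ and $O(R)$ in $H^1$. The leading terms are of three kinds. If $\ell\neq1$, the $\cK$-norm at $\bx$ is at most $C|\Psi_V(t',\bx)|$, which is negligible as before. If $\ell=1$ and the sign is $-$, the packet moves away from $\bx_*$ and vanishes in the window. If $\ell=1$ and the sign is $+$, we use that
$$\bx-2(t-t')\bp_j=\bz_j+\by-2s\sqrt{\omega_j}\,\be+o(1)$$
on the support of $\theta_j$, and that $\Psi_V(t')\to\Psi_V(t_*)$ in $H^1$. With
\begin{align*}
G_j(\by)&=\chi(\by)\Psi_V(t_*,\bz_j+\by),\\
\tilde F_j(s,\by)&=-i\,e^{i(\bp_j\cdot\bx-|\bp_j|^2t)}\,G_j\big(\by-2s\sqrt{\omega_j}\,\be\big),
\end{align*}
we have proved that, in the window and uniformly in $s$,
\begin{equation}
\Big\|\eps^{-1}\Psi_{V_k}-\sum_j\tilde F_j\Big\|_{L^2_\by}\to0,\quad\big\|\eps^{-1}\Psi_{V_k}\big\|_{L^6_\by}\leq CR.
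\label{eq:window}
\end{equation}

\emph{Step 3: the contradiction.}
We apply Theorem~\ref{thm:free} with $h=1/k$ and $\Omega=\R^3$. Let $F_j(0)$ be obtained from $\tilde F_j(0)$ by removing from $G_j$ the frequencies larger than $k^{1/4}$, and let $F_j(s)=e^{ihs\Delta}F_j(0)$. For large $k$ this wave has the required Fourier support. By Galilean invariance, $F_j(s)-\tilde F_j(s)\to0$ in $L^2(\R^3,\cK)$, uniformly on $[0,L]$. This gives (A1).

Let $u^{(k)}$ and $U$ be orbitals and a potential which represent $\rho_{V_k}$, and put $u(s,\by)=(\eps\sqrt N)^{-1}u^{(k)}(t,\bx)$. In the window we have $|u|=\eps^{-1}|\Psi_{V_k}|$, so (A2) follows from~\eqref{eq:window}.

In the original time variable, the integral in (A3) is $\int_{t_*}^te^{i(t-t')\Delta}\zeta Uu\,\rd t'$. By~\eqref{eq:defU}, we can write $\zeta Uu=f_1+f_2$ with $|f_a|\leq CR^nU_a|\zeta u|$. The endpoint Strichartz estimate~\cite{KeeTao-98} bounds the $L^2$ norm of the integral by
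$$\|f_1\|_{L^1_tL^2_\bx}+C\|f_2\|_{L^2_tL^{6/5}_\bx}.$$
The time interval has length $L/k$. By H\"older's inequality, \eqref{eq:defU} and~\eqref{eq:window}, this sum is at most
$$CR^{n+1}\Big(k^{-\frac1{n+1}}+k^{-\frac1{4n+2}}\Big),$$
which tends to zero by our choice of $\alpha$. Thus (A3) holds.

We conclude that $D(F_1,\dots,F_{2d})$ tends to zero in measure, and so does $D(\tilde F_1,\dots,\tilde F_{2d})$. But the modulus of the latter is a continuous function of $(s,\by)$ which does not depend on $k$. At $(0,0)$ it is the Gram determinant of the linearly independent vectors $\Psi_V(t_*,\bz_1),\dots,\Psi_V(t_*,\bz_d)$, which is positive. This contradiction proves the theorem.\qed

\section{Laser fields}\label{sec:laser}

The pulses used above oscillate in space. One could hope to save the theory by admitting only external fields which are analytic in $\bx$, as in~\cite{LLO-letter,LLO-torus}. With point nuclei this does not help, because the nuclei supply the missing momentum. We consider
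$$V(t,\bx)=\cE(t)\,\be\cdot\bx,$$
where $\be$ is a fixed unit vector and the \emph{pulse} $\cE$ belongs to the Fr\'echet space of real Schwartz functions vanishing for $t\leq0$.

\begin{theorem}[Molecules in a laser field]\label{thm:laser}
Let $V_0$ be given by~\eqref{eq:nuclei}, with distinct $\br_m$. Let $\Psi_0$ be a bound state such that $\Psi_0(\br_1),\dots,\Psi_0(\br_M)$ span a subspace of $\cK$ of dimension $d\geq2$. For a generic pulse $\cE$, there are no $\tau>0$ and $\beta<1$ such that~\eqref{eq:KS} can be solved on $I=(0,\tau)$ with $r<d$ orbitals and
$$|U(t,\bx)|\leq\exp\big(|\bx|^\beta\big)\quad\text{outside of some ball.}$$
For the ground state of two electrons, we have $d=M$.
\end{theorem}

The Kohn-Sham state of the hydrogen molecule consists of one doubly occupied orbital, so that $r=1$ and $d=2$. For a generic laser pulse, its potential therefore ceases to exist immediately, even if it is allowed to grow almost exponentially.

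The idea is that photoelectrons of high energy are emitted at the nuclei, and leave the ion in a combination of the states $\Psi_0(\br_m)$. The coefficients depend on the momentum, through the multi-center interference of Cohen and Fano~\cite{CohFan-66}. Packets of different energies thus carry different combinations, and Theorem~\ref{thm:free} applies. The details are in Appendix~\ref{app:laser}.

\section{Approximate representability}\label{sec:approx}

We now show that the obstruction disappears as soon as a small error is tolerated. In this section the repulsion in $H_0$ is multiplied by a coupling constant $\lambda\geq0$. The Kohn-Sham system corresponds to $\lambda=0$.

\begin{theorem}[Closure of the representable densities]\label{thm:approx}
Let $\lambda\geq0$, $t_{\max}>0$, and let $\Phi_0$ be any normalized $N$-electron state. Let $\rho\in C([0,t_{\max}],L^1(\R^3))$ satisfy $\rho\geq0$, $\int\rho(t)=N$ and $\rho(0)=\rho_{\Phi_0}$. For every $\eps>0$ there is a real $U\in C_c^\infty((0,t_{\max})\times\R^3)$ such that the solution of $i\partial_t\Phi=H_U(t)\Phi$ with $\Phi(0)=\Phi_0$ satisfies
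$$\sup_{0\leq t\leq t_{\max}}\int_{\R^3}\big|\rho_{\Phi(t)}-\rho(t)\big|\leq\eps.$$
\end{theorem}

The conditions on $\rho$ are clearly necessary. The theorem thus identifies the closure of the set of representable densities, and shows that it does not depend on the interaction. We may take for $\rho$ the density of any Coulomb dynamics, and for $\Phi_0$ a Slater determinant with density $\rho(0)$, which always exists~\cite{Lieb-83}.

The potential is obtained by penalizing the error in the density, as Zhao, Morrison and Parr did for ground states~\cite{ZhaMorPar-94}. The estimate is a modulated energy argument of the kind used for quasi-neutral limits~\cite{Brenier-00,Puel-02}. Transport along vector fields was used in~\cite{BeaPoz-24} to steer a Schr\"odinger equation close to a given final state.

\begin{proof}
\emph{Step 1: smoothing the data.}
For normalized states we have $\|\rho_\Phi-\rho_{\Phi'}\|_{L^1}\leq2N\|\Phi-\Phi'\|$. By unitarity, a small change of $\Phi_0$ therefore changes the density little, uniformly in $t$ and $U$. We replace $\Phi_0$ by a Schwartz function, and then by the pair $(\sqrt{1-\delta}\,\Phi_0,\sqrt\delta\,\Phi_{\rm G})$, where $\Phi_{\rm G}$ is a normalized multiple of $e^{-|\bX|^2}$. Both components evolve with the same Hamiltonian and their densities are added. This last change costs at most $2N\delta$ in $L^1$, and the initial density $\rho_0$ is now smooth and positive.

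Let $\cD$ be the convex set of positive functions $\rho_0+\sigma$ with $\sigma\in C_c^\infty$ and $\int\sigma=0$. It is $L^1$-dense among densities. Indeed, a density $\rho'\in C_c^\infty$ is close to $(1-\chi)\rho_0+N^{-1}(\int\chi\rho_0)\rho'$ if $\chi\in C_c^\infty$ satisfies $0\leq\chi<1$ and is close to one on a large ball.

Using a smooth partition of unity in time, we may thus assume that $\rho(t)$ is a convex combination of finitely many elements of $\cD$, with smooth coefficients and with $\rho(0)=\rho_0$. A function in $C_c^\infty$ with zero integral is the divergence of a vector field in $C_c^\infty$. Since $\rho>0$, we obtain
$$\partial_t\rho+\mathrm{div}(\rho\bv)=0$$
with a smooth, compactly supported field $\bv(t,\bx)$.

\emph{Step 2: feedback.}
For $\mu>0$ we solve $i\partial_t\Phi=H_U\Phi$ with
\begin{equation*}
U=\mu(1-\Delta)^{-4}g,\qquad g=\rho_\Phi-\rho.
\end{equation*}
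The operator $(1-\Delta)^{-4}$ maps $L^1$ to $H^6$, and $\|g\|_{L^1}\leq2N$. The nonlinearity is therefore locally Lipschitz on $H^2$, with linear growth, and there is a global solution in $H^2$. Let
$$B(t)=-\frac i2\sum_{\ell=1}^N\big(\bv(t,\bx_\ell)\cdot\nabla_{\bx_\ell}+\nabla_{\bx_\ell}\cdot\bv(t,\bx_\ell)\big)$$
and write $\langle\cdot\rangle$ for expectations in $\Phi(t)$. We have
\begin{align*}
\frac{\rd}{\rd t}\langle H_0\rangle&=-\int U\partial_t\rho_\Phi,\\
\frac{\rd}{\rd t}\frac\mu2\|g\|_{H^{-4}}^2&=\int U\partial_t\rho_\Phi-\int\rho\,\bv\cdot\nabla U,\\
\frac{\rd}{\rd t}\langle B\rangle&=\big\langle\partial_tB+i[H_0,B]\big\rangle-\int\rho_\Phi\,\bv\cdot\nabla U.
\end{align*}
Hence $\cF=\langle H_0-B\rangle+\frac\mu2\|g\|_{H^{-4}}^2$ satisfies
$$\frac{\rd\cF}{\rd t}=\int g\,\bv\cdot\nabla U-\big\langle\partial_tB+i[H_0,B]\big\rangle.$$
The constants below do not depend on $\mu$. The last term is at most $C\|\Phi\|_{H^1}^2$, because $[\Delta,B]$ is of second order, while $B$ and the potentials in $H_0$ map $H^1$ to $L^2$. The first term equals
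$$\frac1\mu\int\big((1-\Delta)^2U\big)\,(1-\Delta)^2(\bv\cdot\nabla U).$$
Its only part with five derivatives on $U$ is $\mu^{-1}\int f\,\bv\cdot\nabla f=-(2\mu)^{-1}\int f^2\,\mathrm{div}\,\bv$, where $f=(1-\Delta)^2U$. So it is at most $C\mu^{-1}\|U\|_{H^4}^2=C\mu\|g\|_{H^{-4}}^2$. Since $\langle H_0-B\rangle\geq\frac12\|\Phi\|_{H^1}^2-C$ and $g(0)=0$, Gr\"onwall's lemma gives
\begin{equation}
\|\Phi(t)\|_{H^1}^2+\mu\|g(t)\|_{H^{-4}}^2\leq C\quad\text{on }[0,t_{\max}].
\label{eq:apriori}
\end{equation}

\emph{Step 3: conclusion.}
By~\eqref{eq:apriori}, $g(t)$ is bounded in $W^{1,1}$ and tends to zero in $H^{-4}$ as $\mu\to\infty$. By Rellich's theorem it tends to zero in $L^1(K)$ for every ball $K$, uniformly in $t$. Since $\int g=0$ and $g\geq-\rho$, we have
$$\|g\|_{L^1}\leq2\|g\|_{L^1(K)}+2\int_{\R^3\setminus K}\rho,$$
and so $g\to0$ in $C([0,t_{\max}],L^1)$. We fix a large $\mu$. The potential $U\in C([0,t_{\max}],H^6)$ can be approximated in $L^1_tL^\infty_\bx$ by functions in $C_c^\infty((0,t_{\max})\times\R^3)$. By Duhamel's formula, the corresponding solutions converge in $L^2$, uniformly in time.
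\end{proof}

\section{Discussion and outlook}

We have found that, in the whole space, a generic Coulomb density is not a Kohn-Sham density on any time interval, although it is always a limit of Kohn-Sham densities. The existence results on the torus~\cite{LLO-letter,LLO-torus,LLO-Sobolev} therefore have no counterpart in $\R^3$ that covers all smooth external potentials and gives a Kohn-Sham potential in one of the usual classes. The obstacle is the infinite rank of a correlated state, which the density can hide only to a finite accuracy.

The fringes that we have used lie far from the molecule and carry very little mass. Our results thus put no limit on the accuracy of practical computations, as Theorem~\ref{thm:approx} confirms. They show that a general justification of the Kohn-Sham scheme for molecules should be stated as an approximation theorem.

Three cases are not covered. First, we do not exclude potentials that grow faster than any polynomial. For one orbital and a smooth positive density, the usual inversion formula~\cite{RugPenLee-15} gives a potential locally. Theorem~\ref{thm:main} says that, generically, no such formula can give an element of $\cU$. Second, generic potentials are not analytic in time. We make no claim about a particular pulse, nor about the convergence of the series of~\cite{vanLeeuwen-99} for analytic data. Third, our argument needs finitely many orbitals. It would be interesting to know whether non-interacting states with infinitely many occupied orbitals restore exact representability in $\R^3$.

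\appendix

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

For $t\leq0$ we have $\Psi_V(t)=e^{-iE_0t}\Psi_0$. If $|\tau|<1$, the function $t\mapsto\Psi_V(t+\tau)$ therefore solves Schr\"odinger's equation with the potential $V(t+\tau)$ and with the value $e^{-iE_0(\tau-1)}\Psi_0$ at $t=-1$. Both depend smoothly on $\tau$, in $L^\infty$ and in $L^2$ respectively. The Dyson series shows that the solution does too, that is, $\Psi_V\in C^\infty(\R,L^2)$. By the equation, $H_0\Psi_V$ is smooth in $L^2$ as well, so $\Psi_V\in C^\infty(\R,H^2)$. The derivatives $\Psi^{(a)}=\partial_t^a\Psi_V$ satisfy
\begin{equation}
(i\partial_t-H_V)\Psi^{(a)}=\sum_{b<a}\binom ab\big(\partial_t^{a-b}H_V\big)\Psi^{(b)}.
\label{eq:derivatives}
\end{equation}

Let $\langle\bX\rangle=(1+|\bX|^2)^{1/2}$ and $g=\langle\bX\rangle/(1+\delta\langle\bX\rangle)$ with $0<\delta\leq1$. This weight is bounded, and it satisfies $g\geq1/2$ and $|\nabla g|+|\Delta g|\leq C$ uniformly in $\delta$. All the following bounds are uniform in $\delta$ and locally uniform in $t$.

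Assume that $g^n\Psi^{(a)}$ is bounded in $L^2$ for every $a$, as is the case for $n=0$. By~\eqref{eq:derivatives}, so is $g^nH_0\Psi^{(a)}$. The identity
$$\langle g^n\psi,H_0g^n\psi\rangle=\mathrm{Re}\,\langle g^n\psi,g^nH_0\psi\rangle+\|\psi\nabla g^n\|^2$$
then shows that $g^n\Psi^{(a)}$ is bounded in $H^1$. Hence $[\Delta,g^{n+1}]\Psi^{(a)}$ is bounded in $L^2$. We multiply~\eqref{eq:derivatives} by $g^{n+1}$ and use Duhamel's formula from $t=0$, where $\Psi^{(a)}$ is a multiple of $\Psi_0$. By induction on $a$, all the $g^{n+1}\Psi^{(a)}$ are bounded in $L^2$. The lemma follows by induction on $n$, after letting $\delta\to0$.\qed

\section{Proof of Theorem~\ref{thm:laser}}\label{app:laser}

Let $T=-\Delta_\bX$, $\partial=\sum_\ell\be\cdot\nabla_{\bx_\ell}$ and $A(t)=\int_0^t\cE$. A gauge transformation, which does not affect the density, brings Schr\"odinger's equation into the form
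$$i\partial_t\Psi_A=\big(H_0+2iA(t)\partial\big)\Psi_A.$$
This equation has a unitary propagator which preserves $H^2$~\cite{Kato-53}. The solution depends continuously on the pulse, since $\|\Psi_{\tilde A}(t)-\Psi_A(t)\|\leq2\int_0^t|\tilde A-A|\,\|\partial\Psi_A\|$.

By adding zero orbitals, we can assume that $r=d-1$. Fix $n\geq2$ and $\beta=1-1/n$. Let $\cR$ be the set of pulses for which~\eqref{eq:KS} can be solved in $(0,1/n)\times\{|\bx|>n\}$ with $|U|\leq\exp(|\bx|^\beta)$. As before, we assume that $\cR$ is dense in a non-empty open set $\cO$ and look for a contradiction. Time translations are continuous, so $\cO$ contains a pulse $\cE_0$ which vanishes on $[0,2t_*]$, for some $0<2t_*<1/n$. Only times in this interval will be used.

\medskip
\emph{Step 1: the pulses.}
Fix $1<\gamma<1/\beta$. For $k\to\infty$ and $j=1,\dots,2d$, let
$$R=(\log k)^\gamma,\qquad s_j=-\frac1{2\sqrt{\omega_j}},\qquad t_j=t_*+s_j\frac Rk.$$
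Take $f_j\in C_c^\infty(\omega_j-\frac1{16},\omega_j+\frac1{16})$ with $f_j(\omega_j)=1$, and write $f_j(\omega)=\int\check f_j(\sigma)e^{i\sigma\omega}\rd\sigma$. With a real $\theta\in C_c^\infty(0,2t_*)$ equal to one near $t_*$, we set
$$a(t)=2\theta(t)\,\mathrm{Re}\sum_jk^2\check f_j\big(k^2(t-t_j)\big).$$
We fix $\nu\geq2$ so large that $\cE_0+\eps a'\in\cO$ for $\eps=k^{-\nu}$ and large $k$. For this pulse $A=\eps a$ on $[0,2t_*]$. We have $\int|a|\leq C$ and $\partial\Psi_0\in H^1$, and $e^{-itH_0}$ is bounded on $H^1$. Two applications of Duhamel's formula therefore give
\begin{equation}
\Psi_A(t)=e^{-iE_0t}\Psi_0+\eps\Phi(t)+O(\eps^2)\quad\text{in }L^2,
\label{eq:laser_expansion}
\end{equation}
where $\Phi(t)=2\int_0^ta(t')e^{-i(t-t')H_0-iE_0t'}\partial\Psi_0\,\rd t'$. By continuity, \eqref{eq:laser_expansion} also holds for some pulse in $\cR$, which we use from now on.

Since $k^2(t_*-t_j)\geq ck$ and $\check f_j$ is a Schwartz function, for $t\geq t_*$ we can remove $\theta$ and integrate over all of $\R$, with an error $O(k^{-2})$. The complex conjugate terms in $a$ do not contribute for large $k$, because $H_0$ is bounded below. Up to this error,
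\begin{equation}
\Phi(t)=2\sum_je^{-iE_0t_j-i(t-t_j)H_0}f_j\Big(\frac{H_0-E_0}{k^2}\Big)\partial\Psi_0.
\label{eq:laser_Phi}
\end{equation}

\emph{Step 2: emission at the nuclei.}
In this step all errors are $O(k^{-2})$ in $L^2$. By Hardy's inequality and Duhamel's formula,
$$\big\|\big(e^{i\sigma(H_0-E_0)/k^2}-e^{i\sigma T/k^2}\big)\partial\Psi_0\big\|\leq C|\sigma|k^{-2}.$$
We can thus replace $f_j((H_0-E_0)/k^2)$ by $f_j(T/k^2)$. Next, let
$$\xi(\bx)=\frac{\be\cdot\bx}{|\bx|},\qquad\Lambda=-\frac12\sum_{\ell,m}Z_m\,\xi(\bx_\ell-\br_m).$$
We have $\Delta_\bX\Lambda=\sum_\ell\be\cdot\nabla V_0(\bx_\ell)$, and $\partial$ commutes with the repulsion. The function $\Xi=\partial\Psi_0-\Lambda\Psi_0\in H^1$ therefore satisfies
$$(H_0-E_0)\Xi=2\nabla\Lambda\cdot\nabla\Psi_0$$
in the sense of distributions. The right side is in $L^2$ by Hardy's inequality, so $\Xi\in H^2$. As $f_j$ vanishes near zero, $f_j(T/k^2)\Xi$ is an error term.

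It remains to treat $\xi(\bx_\ell-\br_m)\Psi_0$, and we write the argument for $\ell=1$ and $\br_m=0$. This function has two square-integrable derivatives in the other variables. Since $f_j$ is Lipschitz, we may replace $T$ by $-\Delta_\bx$. From $\Psi_0(\bx)-\Psi_0(0)=\int_0^1\bx\cdot\nabla\Psi_0(\sigma\bx)\rd\sigma$ and Minkowski's inequality we get, as in~\cite[App.~C]{FLLS-16},
$$\big\||\bx|^{-2}\big(\Psi_0(\bx)-\Psi_0(0)\big)\big\|\leq2\big\||\bx|^{-1}\nabla_\bx\Psi_0\big\|<\infty.$$
The bounded function $\xi(\bx)(\Psi_0(\bx)-\Psi_0(0))$ thus has its Laplacian in $L^2(\R^3,\cK)$, and it also produces an error term. Finally, $f_j(-\Delta/k^2)\xi=\phi_j(k\bx)$, where $\phi_j$ is the Schwartz function with
$$\widehat{\phi_j}(\bp)=c\,f_j(|\bp|^2)\,\frac{\be\cdot\bp}{|\bp|^4},\qquad c\neq0.$$
Altogether,
\begin{multline}
2f_j\Big(\frac{H_0-E_0}{k^2}\Big)\partial\Psi_0\\
=-\sum_{\ell,m}Z_m\,\phi_j\big(k(\bx_\ell-\br_m)\big)\,\Psi_0|_{\bx_\ell=\br_m}+O(k^{-2}).
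\label{eq:emission}
\end{multline}
The terms of this sum have norm $O(k^{-3/2})$.

\medskip
\emph{Step 3: the outgoing wave.}
The smoothing estimate of Kato and Yajima~\cite{KatYaj-89} states that $\int_\R\||\bx|^{-1}e^{it\Delta}g\|^2\rd t\leq C\|g\|^2$ in $\R^3$. Applying it to each Coulomb term in Duhamel's formula, we find that $e^{-i\sigma H_0}-e^{-i\sigma T}$ has operator norm at most $C|\sigma|^{1/2}$. We now use the variables
$$t=t_*+sR/k,\qquad\bx=R\by,\qquad h=1/(kR),$$
with $0\leq s\leq L$ and $\by$ in a compact subset of $\Omega=\R^3\setminus\{0\}$. We multiply~\eqref{eq:laser_expansion} by $\eps^{-1}k^{3/2}$, and by the factor $R^{3/2}$ which makes the change of variables unitary.

The term $\Psi_0$ is negligible, since $e^{-c\kappa R}$ is smaller than any power of $1/k$. So is the remainder, since $\eps k^{3/2}\to0$. Because $t-t_j\to0$, we may replace $e^{-i(t-t_j)H_0}$ by the free evolution in~\eqref{eq:laser_Phi}, and neglect its action on the fixed vectors $\Psi_0|_{\bx_\ell=\br_m}$ in~\eqref{eq:emission}. For $\ell\neq1$, the norm of these vectors in the region $|\bx_1|\geq cR$ tends to zero. Hence $\eps^{-1}h^{-3/2}\Psi_A-\sum_jF_j\to0$ in $L^2_{\rm loc}(\Omega,\cK)$, uniformly in $s$, where
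\begin{multline*}
F_j(s)=-e^{-iE_0t_j}\sum_mZ_m\Psi_0(\br_m)\\
\times e^{ih(s-s_j)\Delta}\,h^{-3/2}\phi_j\Big(\frac{\,\cdot\,-\br_m/R}h\Big).
\end{multline*}
These waves have the Fourier support required in Theorem~\ref{thm:free}. The explicit kernel of the free evolution shows that $F_j-\tilde F_j\to0$ in $L^2$, uniformly on $[0,L]$, with
\begin{align*}
\tilde F_j&=-e^{-iE_0t_j}\,b_j\sum_me^{\frac{i|\by-\br_m/R|^2}{4h(s-s_j)}}Z_m\Psi_0(\br_m),\\
b_j(s,\by)&=\big(2i(s-s_j)\big)^{-3/2}\,\widehat{\phi_j}\Big(\frac{\by}{2(s-s_j)}\Big).
\end{align*}
The $b_j$ are supported in a compact subset of $\Omega$, which gives (A1). If $u$ denotes the Kohn-Sham orbitals multiplied by $(\eps\sqrt N)^{-1}h^{-3/2}$, we have just proved (A2). The integral in (A3) has norm at most $C(R/k)\exp((CR)^\beta)$, which tends to zero since $\gamma\beta<1$. By Theorem~\ref{thm:free}, $\tilde D=D(\tilde F_1,\dots,\tilde F_{2d})$ tends to zero in measure on $[0,1]\times\R^3$. It is uniformly bounded and has a fixed compact support, so it tends to zero in $L^2$.

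\medskip
\emph{Step 4: the contradiction.}
We expand the determinant and drop the phases that are common to all terms. This gives
$$|\tilde D|=\prod_j|b_j|\ \Big|\sum_\mu c_\mu\,e^{ik\,\by\cdot\bq_\mu(s)}\Big|,$$
where $\mu=(m_1,\dots,m_{2d})$ and
$$\bq_\mu(s)=\sum_{j\leq d}\frac{\br_{m_j}}{2(s-s_j)}-\sum_{j>d}\frac{\br_{m_j}}{2(s-s_j)}.$$
The coefficient $c_\mu$ does not depend on $\by$, and
$$|c_\mu|=\big|D\big(Z_{m_1}\Psi_0(\br_{m_1}),\dots,Z_{m_{2d}}\Psi_0(\br_{m_{2d}})\big)\big|.$$
By the definition of $d$, one of these numbers is positive. The poles $s_j$ are distinct, so the vectors $\bq_\mu(s)$ are all different, except for finitely many $s$. The Riemann-Lebesgue lemma and dominated convergence yield
$$\int_0^1\!\!\int_{\R^3}|\tilde D|^2\to\sum_\mu|c_\mu|^2\int_0^1\!\!\int_{\R^3}\prod_j|b_j|^2.$$
The limit is positive, because $b_j(0,\be)\neq0$ for every $j$. This is the desired contradiction.

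\medskip
\emph{Step 5: two electrons.}
The ground state is a spin singlet with a positive spatial part $\psi$~\cite{ReeSim4}, which vanishes nowhere by Harnack's inequality. It follows from~\cite[Theorem~1.1]{FHHS-05} that
$$\psi=\phi\,\exp\Big(\frac14|\bx_1-\bx_2|-\frac12\sum_{\ell,m}Z_m|\bx_\ell-\br_m|\Big)$$
with $\phi\in C^1(\R^6)$. A linear relation between the $\psi(\br_m,\cdot)$ is therefore equivalent to a relation
$$\sum_mc_m\,e^{|\by-\br_m|/4}\,\phi(\br_m,\by)=0\quad\text{for all }\by.$$
At $\by=\br_m$ all the terms except the $m$th are differentiable. Since $\phi>0$, this forces $c_m=0$. Thus $d=M$.\qed

\end{document}
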